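\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Mat}{{\mathbb M}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

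\begin{document}

\title[The theorems of Chentsov and Petz]{The theorems of Chentsov and Petz on von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometry of classical statistical models is determined by invariance under
sufficient statistics, on finite as well as on infinite sample spaces. The
quantum counterpart of this fact, Petz's classification of monotone metrics,
has been confined to finite dimensions and to tensors of degree two. We remove
both restrictions. On every infinite dimensional $\sigma$-finite factor,
including $B(H)$ and the factors of type III, each metric that contracts under
channels is given by an operator monotone function of the modular operator. No
continuity is assumed. We also classify the tensor fields of every degree that
are invariant under sufficient statistics. Under weak continuity conditions
they are determined by their values on matrix algebras, and the smooth ones are
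exactly the sums of weighted products of modular correlation functions.
Finally, we show that up to scale and duality there is only one invariant
dually flat structure, that of Bogoliubov, Kubo and Mori.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We first recall the problem and its history. A geometric quantity attached to a
statistical model should not change when the data are replaced by a sufficient
statistic. Chentsov \cite{Ch} discovered that on finite sample spaces this
requirement leaves, up to constants, one metric and one symmetric 3-tensor: the
Fisher metric and the Amari-Chentsov tensor. Ay, Jost, L\^e and Schwachh\"ofer
\cite{AJLS} proved the same for infinite sample spaces, and later treated
tensors of every degree \cite{SAJL}. Other infinite dimensional
characterizations of the Fisher metric are due to Bauer, Bruveris and Michor
\cite{BBM} and to L\^e \cite{Le}.

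Morozova and Chentsov \cite{MC} posed the problem for quantum states. For
matrix algebras, Petz \cite{P96} showed that the continuous Riemannian metrics
that contract under channels correspond to operator monotone functions. The
quantum analogue of a general sample space, however, is a von Neumann algebra.
A single oscillator already requires $B(H)$ with $\dim H=\infty$, and quantum
fields require algebras of type III. Petz's formula makes sense there in terms
of the modular operator \cite{P85}, \cite{Ko}, but it was not known whether it
gives all monotone metrics. Ciaglia, Di Cosmo and Gonz\'alez-Bravo
\cite{CDG1}, \cite{CDG2} formulated the classification problem for general von
Neumann algebras, and solved it in finite dimensions under a continuity
hypothesis \cite{CDG3}. For tensors of degree three or more, and thus for the
quantum analogues of the Amari-Chentsov tensor, we know of no earlier
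classification even on matrices. We solve the problem for monotone metrics
completely, and for smooth invariant tensors in every degree.

In \cite{AJLS} the passage to infinite dimensions rests on step functions. They
are dense, and each of them is tangent to a model that has a sufficient
statistic with finitely many values. This fails for quantum states. If the
centralizer of a state is trivial, then no finite dimensional subalgebra other
than $\C$ admits a conditional expectation preserving the state. Moreover, a
non-injective algebra is not generated by any increasing family of finite
dimensional subalgebras.

We use two substitutes. For metrics, we compare an operator of square zero with
the finite dimensional algebras that arise from its polar decomposition. These
are not sufficient, so the comparison gives only an upper and a lower bound.
The two bounds, however, nearly agree on narrow spectral bands of the modular
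operator, and different bands are orthogonal. For general tensors, Schur-Weyl
duality splits the tensor into cycles, and a gauge transformation reduces each
cycle to a trace. Haagerup's reduction theorem \cite{HJX} then leads from
finite algebras to arbitrary ones.

The paper is organized as follows. Section \ref{s:fields} introduces invariant
tensor fields and monotone forms, and ends with the Main Theorem \ref{main}.
Section \ref{s:suff} classifies the invariant tensor fields. Section
\ref{s:markov} classifies the monotone forms, including unbounded directions
(Corollary \ref{cor:closed}) and states that are not faithful (Corollary
\ref{cor:all}). Section \ref{s:bkm} characterizes the Bogoliubov-Kubo-Mori
structure.

\section{Tensor fields on state spaces}\label{s:fields}

In this section we define the objects to be classified (Definitions
\ref{def:inv}, \ref{def:mon}, \ref{def:stat}), compare them with their
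classical counterparts (Remark \ref{rem:inv}) and construct the basic examples
(Example \ref{ex:cycle}).

Von Neumann algebras are non-zero and, except in Corollary \ref{cor:all},
$\sigma$-finite. We write $\Ss(M)$ for the set of faithful normal states on
$M$. The algebra of $d\times d$ matrices is $\Mat_d$, with matrix units
$e_{ij}$ and tracial state $\tr$. Our reference for modular theory is
\cite{Ta}. A state $\ph\in\Ss(M)$ has a cyclic vector $\xi=\xi_\ph$, a modular
operator $\Delta=\Delta_\ph$ and a modular group $\sigma=\sigma^\ph$, whose
fixed points form the \emph{centralizer}. Inner products are linear in the
second variable. The space $M\xi$ is a core for $\Delta^{1/2}$, and
\begin{equation}\label{eq:mod}
\|a\xi\|^2=\ph(a^*a),\qquad \|\Delta^{1/2}a\xi\|^2=\ph(aa^*),\qquad
\Delta^{it}a\xi=\sigma_t(a)\xi .
\end{equation}
We identify states on $\Mat_d$ with density matrices. For
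$\diag(\lambda_1,\dots,\lambda_d)$ we have
$\Delta e_{ij}\xi=(\lambda_i/\lambda_j)e_{ij}\xi$.

\begin{definition}\label{def:markov}
A \emph{channel} is a normal unital completely positive map $\Theta:N\to M$. It
is a \emph{Markov morphism} $(N,\psi)\to(M,\ph)$ if $\ph\in\Ss(M)$ and
$\ph\circ\Theta=\psi\in\Ss(N)$. A Markov morphism $\iota$ is a \emph{congruent
embedding} if it is a $*$-homomorphism and there is a $\ph$-preserving
conditional expectation $E$ onto its image.
\end{definition}

By Takesaki's theorem, $E$ exists if and only if $\iota(N)$ is invariant under
$\sigma^\ph$, and then $\iota$ intertwines the modular groups. The subalgebra
$\iota(N)$ is a sufficient statistic for the family of all $E$-invariant
states.

Every Markov morphism has a \emph{dual} $\Theta^\sharp:(M,\ph)\to(N,\psi)$,
introduced by Accardi and Cecchini \cite{AC}, see also \cite{P88}. It is the
unique Markov morphism with
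\begin{equation}\label{eq:dual}
\la b\xi_\psi,\Delta_\psi^{1/2}\Theta^\sharp(a)\xi_\psi\ra
=\la\Theta(b)\xi_\ph,\Delta_\ph^{1/2}a\xi_\ph\ra
\qquad(a\in M,\ b\in N).
\end{equation}
Duality is an involution that reverses compositions. The dual of a congruent
embedding is $\iota^{-1}\circ E$.

The map $a\mapsto X_a$, where $X_a(b)=\la a^*\xi,\Delta^{1/2}b\xi\ra$, is a
bijection from the self-adjoint part $M_{sa}$ onto the hermitian functionals
$X$ with $-c\ph\le X\le c\ph$ for some $c$. We call $a$ the \emph{score} of
$X_a$. On matrices $X_a$ has the density $\rho^{1/2}a\rho^{1/2}$, and in the
commutative case $a$ is the logarithmic derivative. We have $X_a(1)=\ph(a)$ and
$X_a\circ\Theta=X_{\Theta^\sharp(a)}$. As in \cite{AJLS}, we identify tangent
vectors with their scores. Tensors are extended complex multilinearly. A tensor
given only on the directions with $\ph(a)=0$ is extended by composing with
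$a\mapsto a-\ph(a)$.

Let $M_\ph(R)$ be the space of those $a\in M$ whose Arveson spectrum with
respect to $\sigma^\ph$ lies in $[-R,R]$. Equivalently, $t\mapsto\sigma_t(a)$
extends to an entire function of exponential type at most $R$. The union
$\Tt_\ph M=\bigcup_RM_\ph(R)$ is a $\sigma$-weakly dense $*$-subalgebra, equal
to $M$ if $M$ is commutative or finite dimensional. For $h=h^*$ in the
centralizer put $\ph_h=\ph(e^h\,\cdot)/\ph(e^h)$. Then
$\sigma_t^{\ph_h}(a)=e^{ith}\sigma^\ph_t(a)e^{-ith}$, and hence
$M_\ph(R)\subset M_{\ph_h}(R+2\|h\|)$.

\begin{definition}[Invariance and continuity conditions]\label{def:inv}
An \emph{invariant $n$-tensor field} $T$ assigns to every $M$ and every
$\ph\in\Ss(M)$ an $n$-linear form $T_\ph$ on $\Tt_\ph M$ such that
\begin{itemize}
\item[(T1)] $T_\ph(\iota a_1,\dots,\iota a_n)=T_\psi(a_1,\dots,a_n)$ for every
congruent embedding $\iota:(N,\psi)\to(M,\ph)$;
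\item[(T2)] in each variable separately, $T_\ph$ is $\sigma$-weakly continuous
on the bounded subsets of each $M_\ph(R)$;
\item[(T3)] $T_{\ph_h}(a_1,\dots,a_n)\to T_\ph(a_1,\dots,a_n)$ as $\|h\|\to0$,
with $h=h^*$ in the centralizer of $\ph$.
\end{itemize}
We call $T$ \emph{smooth} if it is smooth on each manifold $\Ss(\Mat_d)$.
\end{definition}

\begin{remark}\label{rem:inv}
1. For commutative algebras, (T2) follows from the $L^n$-continuity assumed in
\cite{AJLS}, and (T3) from the continuity assumed there on the model
$\{e^h\mu:h\in L^\infty\}$. A separately normal form on all of $M$ is
determined by its restriction to $\Tt_\ph M$, so such fields are covered too.

2. Condition (T1) implies invariance under every sufficient channel. Let
$\Theta$ be sufficient for a model $(\ph_x)$ through $\ph$ in the sense of
\cite{P88}, so that $\ph_x\circ\Theta\circ\Lambda=\ph_x$ for some channel
$\Lambda$. The scores at $\ph$ are then fixed by
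$\Lambda^\sharp\Theta^\sharp$. By the mean ergodic theorem, the fixed points of
$\Lambda^\sharp\Theta^\sharp$ and those of $\Theta^\sharp\Lambda^\sharp$ form
congruently embedded subalgebras. Between them $\Theta^\sharp$ has the
completely positive inverse $\Lambda^\sharp$, so it is an isomorphism, and (T1)
applies.
\end{remark}

\begin{example}\label{ex:cycle}
Let $\pi\in S_n$. The letter $\gamma$ will run over the cycles of $\pi$, fixed
points included, and $|\pi|$ is their number. With $l(\gamma)=\min\gamma$, put
\begin{gather*}
\ph_\pi(a_1,\dots,a_n)=\prod_\gamma
\ph\big(a_{l(\gamma)}\,a_{\pi l(\gamma)}\cdots a_{\pi^{-1}l(\gamma)}\big),\\
V_\pi=\Big\{s\in\R^n:\ \sum_{l\in\gamma}s_l=0\text{ for all }\gamma\Big\}.
\end{gather*}
Let $k\in C^\infty(V_\pi)$ be complex valued, and extend it to $\R^n$ by the
orthogonal projection onto $V_\pi$. For $a_1,\dots,a_n\in M_\ph(R)$ choose a
Schwartz function $u$ such that $\int u(t)e^{is\cdot t}dt=k(s)$ on a
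neighborhood of $[-R,R]^n$, and define
\begin{equation}\label{eq:cycle}
\ph_\pi[k](a_1,\dots,a_n)=\int_{\R^n}u(t)\,
\ph_\pi\big(\sigma_{t_1}(a_1),\dots,\sigma_{t_n}(a_n)\big)\,dt .
\end{equation}
The second factor of the integrand is a bounded continuous function whose
Fourier transform is supported in $[-R,R]^n$. Thus the value does not depend on
$u$ or $R$.

Suppose that $\sigma_t(a_l)=e^{is_lt}a_l$ for all $l$. If $s\notin V_\pi$, then
$\ph_\pi(a_1,\dots,a_n)$ and \eqref{eq:cycle} vanish. If $s\in V_\pi$, then
\eqref{eq:cycle} equals $k(s)\ph_\pi(a_1,\dots,a_n)$. On finite dimensional
algebras this rule defines $\ph_\pi[k]$ for an arbitrary function $k$. At
$\diag(\lambda_1,\dots,\lambda_d)$ it reads
\begin{equation}\label{eq:matrix}
\ph_\pi[k](a_1,\dots,a_n)=\sum_{i_1,\dots,i_n}
c(\lambda_{i_1},\dots,\lambda_{i_n})\prod_{l=1}^n(a_l)_{i_l\,i_{\pi l}},
\end{equation}
where
\begin{equation}\label{eq:ck}
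c(x_1,\dots,x_n)=k\Big(\log\frac{x_1}{x_{\pi1}},\dots,
\log\frac{x_n}{x_{\pi n}}\Big)\prod_\gamma x_{l(\gamma)} .
\end{equation}
Formula \eqref{eq:ck} is a bijection between the functions $k$ on $V_\pi$ and
the functions $c$ on $(0,\infty)^n$ that are homogeneous of degree one in the
variables of each cycle.
\end{example}

\begin{lemma}\label{lem:exist}
For $k\in C^\infty(V_\pi)$, the assignment $\ph\mapsto\ph_\pi[k]$ is a smooth
invariant $n$-tensor field. For every continuous $f:(0,\infty)\to\C$, the forms
$\la a^*\xi,f(\Delta)b\xi\ra$ constitute an invariant $2$-tensor field.
\end{lemma}

\begin{proof}
Congruent embeddings preserve products, states and modular groups, which gives
(T1). In each variable, \eqref{eq:cycle} is the integral against $u$ of a
bounded norm continuous family of normal functionals, which gives (T2). For
(T3), choose $u$ for the radius $R+2$ and use dominated convergence. On
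matrices the derivatives of $\rho\mapsto\rho^{it}$ grow polynomially in $t$,
locally uniformly in $\rho$, so the field is smooth.

If $f$ is smooth, the second field is $\ph_{(12)}[k]$ with $k(-s,s)=f(e^s)$.
For $a,b\in M_\ph(R)$ its modulus is at most
$\|a\|\|b\|\sup\{|f(t)|:|\log t|\le R\}$. Hence (T1)--(T3) pass to locally
uniform limits of $f$.
\end{proof}

\begin{definition}\label{def:mon} (cf. \cite{P96}, \cite{CDG2})
A \emph{monotone form} on a class of von Neumann algebras assigns to every $M$
in the class and every $\ph\in\Ss(M)$ a positive semidefinite sesquilinear form
$C_\ph$ on $M$ such that, with $C_\ph(a)=C_\ph(a,a)$,
\begin{equation}\label{eq:mon}
C_\ph(\Theta a)\le C_\psi(a)
\end{equation}
for all Markov morphisms $\Theta:(N,\psi)\to(M,\ph)$ within the class. The
class may consist of a single algebra.
\end{definition}

\begin{remark}\label{rem:mon}
No continuity is required, either in $\ph$ or in $a$. If $a$ is read as an
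observable, \eqref{eq:mon} is the monotonicity of a covariance. If $a$ is read
as a score, it is the monotonicity of a metric. Indeed, the condition
$g_\psi(X\circ\Theta)\le g_\ph(X)$ is \eqref{eq:mon} for $\Theta^\sharp$, and
every Markov morphism is a dual. Real quadratic forms on $M_{sa}$ are included
by setting $C_\ph(a+ib)=C_\ph(a)+C_\ph(b)$.
\end{remark}

\begin{definition}\label{def:stat}
An \emph{invariant statistical structure} is a pair $(g,T)$ of smooth symmetric
invariant tensor fields of degrees $2$ and $3$ that are real on self-adjoint
elements and vanish when an argument is $1$, and such that $g$ is a Riemannian
metric on each $\Ss(\Mat_d)$. With $\nabla^0$ its Levi-Civita connection, put
\[
g(\nabla^\pm_XY,Z)=g(\nabla^0_XY,Z)\mp\tfrac12T(X,Y,Z).
\]
The structure is \emph{dually flat} if $\nabla^+$ and $\nabla^-$ are flat on
each $\Ss(\Mat_d)$.
\end{definition}

On $\Ss(\Mat_d)$, let $\nabla^m$ and $\nabla^e$ be the flat connections for
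which $\rho$ and the traceless part of $\log\rho$, respectively, are affine
coordinates. They are dual with respect to the Bogoliubov-Kubo-Mori metric
$g^{BKM}_\rho(X,Y)=\Tr\big(X\,(d\log)_\rho(Y)\big)$, see \cite{AN}. We put
$T^{BKM}=-\nabla^mg^{BKM}$.

\begin{theorem}[Main Theorem]\label{main}
(1) For every invariant $n$-tensor field $T$ there are unique continuous
functions $k_\pi:V_\pi\to\C$, $\pi\in S_n$, such that
\begin{equation}\label{eq:main1}
T_\ph=\sum_{\pi\in S_n}\ph_\pi[k_\pi]
\end{equation}
on finite dimensional algebras. These functions determine $T$ on every von
Neumann algebra. The map $T\mapsto(k_\pi)$ is a bijection from the smooth
invariant fields onto $\bigoplus_\pi C^\infty(V_\pi)$, and for such fields
\eqref{eq:main1} holds on every von Neumann algebra. The invariant $2$-tensor
fields, smooth or not, are exactly
\begin{equation}\label{eq:two}
T_\ph(a,b)=c\,\ph(a)\ph(b)+\la a^*\xi,f(\Delta)b\xi\ra
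\end{equation}
with $c\in\C$ and $f$ continuous on $(0,\infty)$.

(2) Let $M$ be properly infinite or of type $\mathrm{II}_1$, for instance any
infinite dimensional factor. The monotone forms on the single algebra $M$ are
exactly
\begin{equation}\label{eq:main2}
C_\ph(a)=\alpha|\ph(a)|^2+\big\|f(\Delta_\ph)^{1/2}(a-\ph(a))\xi_\ph\big\|^2,
\end{equation}
where $\alpha\ge0$ and $f:(0,\infty)\to[0,\infty)$ is operator monotone. The
pair $(\alpha,f)$ is unique. The same classification holds for monotone forms
on the class of all von Neumann algebras.

(3) The tensors $g^{BKM}$ and $T^{BKM}$ extend uniquely to invariant tensor
fields. The dually flat invariant statistical structures are exactly
$(c\,g^{BKM},\pm c\,T^{BKM})$ with $c>0$.
\end{theorem}

\begin{remark}
1. At a tracial state only the numbers $k_\pi(0)$ enter \eqref{eq:main1}. On
commutative algebras we obtain the linear combinations of products of moments
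found in \cite{AJLS}, \cite{SAJL}. For centered scores and $n=2,3$ these are
the multiples of the Fisher metric and of the Amari-Chentsov tensor. Since
congruent embeddings preserve the total mass, part (1) applies to unnormalized
functionals one mass at a time.

2. Condition (T3) cannot be omitted in part (1), although nothing like it is
needed in part (2). Let $P_\ph$ be the projection onto the continuous spectral
subspace of $\Delta_\ph$. The forms $\la a^*\xi,P_\ph b\xi\ra$ satisfy (T1) and
(T2) and vanish in finite dimensions. They do not vanish on
$\Mat_2\otimes L^\infty[1,2]$ at the density proportional to $\diag(1,x)$.

3. For $n\ge3$ we do not decide which non-smooth families $(k_\pi)$ occur.
\end{remark}

\section{Sufficient statistics and invariant tensor fields}\label{s:suff}

In this section we determine the invariant fields in finite dimensions
(Proposition \ref{prop:finite}) and show that they have at most one extension
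(Theorem \ref{th:unique}). Part (1) of the Main Theorem follows at the end.
Both steps use the next identity.

\begin{lemma}\label{lem:sw}
Let $m\ge n$, and let $U$ be an $n$-linear form on $\Mat_m$ that is invariant
under simultaneous unitary conjugation. Then
\[
U(1,\dots,1)=\sum_{\pi\in S_n}m^{|\pi|}\,U(e_{1,\pi1},\dots,e_{n,\pi n}).
\]
\end{lemma}

\begin{proof}
By Schur-Weyl duality, $U$ is a linear combination of the forms
\[
U_\pi(x_1,\dots,x_n)=\sum_{i_1,\dots,i_n}\prod_l(x_l)_{i_l\,i_{\pi l}}.
\]
The identity holds for each of them, because $U_\pi(1,\dots,1)=m^{|\pi|}$ and
$U_\pi(e_{1,\pi'1},\dots,e_{n,\pi'n})=\delta_{\pi\pi'}$.
\end{proof}

The splitting of weights in the following proof goes back to Chentsov
\cite{Ch}. For $n=2$ the result is essentially the normal form of Morozova and
Chentsov \cite{MC}, see also \cite{P96}, \cite{CDG3}.

\begin{proposition}\label{prop:finite}
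Let $T$ be defined on finite dimensional algebras and satisfy (T1) and (T3)
there. Then \eqref{eq:main1} holds with unique continuous functions $k_\pi$.
They are smooth if $T$ is smooth.
\end{proposition}

\begin{proof}
Let $A_\pi\subset\Mat_{n+1}$ be the block diagonal algebra with one block for
each cycle of $\pi$ and one block for the index $n+1$. For $x\in(0,\infty)^n$
with $\sum x_l<1$, put
\begin{equation}\label{eq:defc}
c_\pi(x)=T_{\diag(x_1,\dots,x_n,1-\sum x_l)}(e_{1,\pi1},\dots,e_{n,\pi n}).
\end{equation}
By (T1) this may be computed in $A_\pi$ or in $\Mat_{n+1}$. The function
$c_\pi$ is continuous by (T3), and smooth if $T$ is smooth.

Let $\rho=\diag(\rho_1,\dots,\rho_d)$ with $d>n$, and let $i_1,\dots,i_n$ be
\emph{distinct} indices. We claim that
\begin{equation}\label{eq:distinct}
T_\rho(e_{i_1j_1},\dots,e_{i_nj_n})=
\begin{cases}
c_\pi(\rho_{i_1},\dots,\rho_{i_n})&\text{if $j_l=i_{\pi l}$ for all $l$},\\
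0&\text{if there is no such $\pi$}.
\end{cases}
\end{equation}
The second case follows by conjugation with diagonal unitaries. In the first
case, $e_{ll'}\mapsto e_{i_li_{l'}}$ extends to a congruent embedding of
$A_\pi$.

Fix a cycle $\gamma$ and an integer $m\ge1$. Embed $A_\pi$ congruently into a
matrix algebra by repeating the block of $\gamma$ exactly $m$ times, each copy
carrying the weights $x_l/m$. For $l\in\gamma$, the element $e_{l,\pi l}$
becomes the sum of its $m$ copies. Expand \eqref{eq:defc} by multilinearity.
By \eqref{eq:distinct}, a term vanishes unless the same copy is chosen for all
$l\in\gamma$. Hence $c_\pi(x)=m\,c_\pi(x')$, where $x'$ arises from $x$ by
dividing the variables of $\gamma$ by $m$. Thus $c_\pi$ is homogeneous of
degree one in these variables for rational factors, and by continuity for all
positive factors. It extends uniquely to a function on $(0,\infty)^n$ with this
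homogeneity for every cycle. Define $k_\pi$ by \eqref{eq:ck}.

Now let $d$ and the indices $i_l,j_l$ be arbitrary. Apply Lemma \ref{lem:sw}
with $m=n+1$ to
\[
U(y_1,\dots,y_n)=T_{\rho\otimes\tr}(e_{i_1j_1}\otimes y_1,\dots,
e_{i_nj_n}\otimes y_n).
\]
By (T1), $U(1,\dots,1)=T_\rho(e_{i_1j_1},\dots,e_{i_nj_n})$. In the term
belonging to $\pi$, the row indices $(i_l,l)$ are distinct and the column
indices are $(j_l,\pi l)$. By \eqref{eq:distinct} this term vanishes unless
$j_l=i_{\pi l}$ for all $l$, and then it equals
\[
m^{|\pi|}c_\pi(\rho_{i_1}/m,\dots,\rho_{i_n}/m)
=c_\pi(\rho_{i_1},\dots,\rho_{i_n}).
\]
In view of \eqref{eq:matrix}, this is \eqref{eq:main1} at $\rho$. Every finite
dimensional algebra with a faithful state embeds congruently into some $\Mat_d$
with a diagonal density, so \eqref{eq:main1} holds in general. Finally, only
the summand of $\pi$ in \eqref{eq:main1} contributes to \eqref{eq:defc}, which
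proves uniqueness.
\end{proof}

We need Haagerup's reduction theorem in the following form.

\begin{proposition}[{\cite[Theorem 2.1 and its proof]{HJX}}]\label{prop:haag}
Every $(M,\ph)$ embeds congruently into a pair $(\Rr,\widehat\ph)$ that has an
increasing sequence of von Neumann subalgebras $\Rr_m$ with the following
properties.
\begin{enumerate}
\item There are $\widehat\ph$-preserving conditional expectations
$E_m:\Rr\to\Rr_m$. They commute with $\sigma^{\widehat\ph}$, and $E_m(a)\to a$
$\sigma$-weakly for all $a\in\Rr$.
\item On $\Rr_m$ we have $\widehat\ph=\tau_m(\rho_m\,\cdot)$, where $\tau_m$ is
a faithful normal tracial state and $\rho_m\in\Rr_m$ is positive and
invertible.
\end{enumerate}
\end{proposition}

In the notation of \cite{HJX}, $\Rr_m$ is the centralizer of
$\widehat\ph(e^{-a_m}\,\cdot)$, and $\rho_m$ is a multiple of the bounded
operator $e^{a_m}$.

\begin{theorem}\label{th:unique}
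An invariant tensor field that vanishes on all finite dimensional algebras
vanishes identically.
\end{theorem}

\begin{proof}
1. Let $A$ be finite dimensional, $\om\in\Ss(A)$, and let $P$ be a
$\mathrm{II}_1$ factor with trace $\tau$. We show that $T_{\om\otimes\tau}=0$
on $A\otimes P$. Here, and in steps 2 and 3, the whole algebra is a spectral
subspace $M_\ph(R)$, so (T2) says that $T$ is separately normal. Fix
$x_1,\dots,x_n\in A$ and $\pi\in S_n$, and consider on
$A\otimes\Mat_n\otimes P$ the values
\[
S(b_1,\dots,b_n)=T_{\om\otimes\tr\otimes\tau}
(x_1\otimes e_{1,\pi1}\otimes b_1,\dots,x_n\otimes e_{n,\pi n}\otimes b_n).
\]
By (T1) and Lemma \ref{lem:sw} it suffices to prove $S=0$. For unitaries
$u_l\in P$, conjugation with $\sum_l1\otimes e_{ll}\otimes u_l$ preserves the
state. Therefore
\begin{equation}\label{eq:gauge}
S(u_1b_1u_{\pi1}^*,\dots,u_nb_nu_{\pi n}^*)=S(b_1,\dots,b_n).
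\end{equation}
Let $S'$ be the form in the $|\pi|$ variables $b_{l(\gamma)}$ obtained by
setting all other $b_l$ equal to $1$. Take $u_l=u$ on one cycle and $u_l=1$
elsewhere. Then \eqref{eq:gauge} shows that $S'$ is invariant under unitary
conjugation of each variable separately. A unitarily invariant normal
functional on $P$ is a multiple of $\tau$. Hence
\[
S'=S(1,\dots,1)\prod_\gamma\tau(b_{l(\gamma)}).
\]
But $S(1,\dots,1)$ is a value of $T$ on $A\otimes\Mat_n$, so $S'=0$.

Now let $b_1,\dots,b_n$ be unitaries. On each cycle put $u_{\pi l(\gamma)}=1$,
and recursively $u_{\pi l}=u_lb_l$ for $l\in\gamma$, $l\ne l(\gamma)$. Then
\eqref{eq:gauge} turns $S(b_1,\dots,b_n)$ into a value of $S'$. Since the
unitaries span $P$, we get $S=0$.

2. Next let $\ph=\tau(\rho\,\cdot)$ on a $\mathrm{II}_1$ factor $P$, where
$\rho=\sum_i\lambda_ip_i$ is a finite spectral decomposition. Choose
projections $q_i\le p_i$ of rational trace, different from $0$ and $p_i$, and
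put $q=\sum q_i$. Cut the $q_i$ into projections that all have the same trace.
These are equivalent, so $qPq\cong\Mat_d\otimes P_0$ with a $\mathrm{II}_1$
factor $P_0$ and $\rho q\in\Mat_d\otimes1$. The algebra $qPq+\C(1-q)$ is
congruently embedded in $(P,\ph)$, because $q$ commutes with $\rho$. It is also
congruently embedded in $(\Mat_d\oplus\C)\otimes P_0$, with a product state of
the kind considered in step 1. Hence $T_\ph$ vanishes on $qPq$.

Take an increasing sequence $q^{(m)}\uparrow1$ of such projections. Then
\[
T_\ph\big(q^{(m_1)}a_1q^{(m_1)},\dots,q^{(m_n)}a_nq^{(m_n)}\big)=0
\]
for all $m_1,\dots,m_n$. Letting these indices tend to infinity one after
another, we obtain $T_\ph=0$ from (T2).

3. Let $\tau$ be a faithful normal tracial state on $N$, and let
$\ph=\tau(\rho\,\cdot)$ with $\rho\in N$ invertible. There is a trace
preserving embedding of $N$ into a $\mathrm{II}_1$ factor $P$, for example into
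its free product with the hyperfinite one. Since $\rho\in N$, this embedding is
congruent for $\tau(\rho\,\cdot)$. There are real Borel functions $h$ of $\rho$
with arbitrarily small norm such that $\rho e^h$ has finite spectrum. By step 2
and (T3), $T_\ph=0$.

4. Finally let $(M,\ph)$ be arbitrary and $a_1,\dots,a_n\in M_\ph(R)$. We use
Proposition \ref{prop:haag}. By step 3 and (T1),
\[
T_{\widehat\ph}(E_{m_1}a_1,\dots,E_{m_n}a_n)=0
\]
for all $m_1,\dots,m_n$. The arguments stay in a bounded subset of
$\Rr_{\widehat\ph}(R)$. Taking the limits one after another, (T2) and (T1) give
$T_\ph(a_1,\dots,a_n)=0$.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Proposition \ref{prop:finite} provides the $k_\pi$. Theorem \ref{th:unique},
applied to the difference of two fields, shows that they determine $T$. If $T$
is smooth, so are the $k_\pi$. For any smooth $k_\pi$, the right hand side of
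\eqref{eq:main1} is a smooth invariant field by Lemma \ref{lem:exist}. This
gives the bijection, and \eqref{eq:main1} on all algebras. For $n=2$ we have
$V_{\rm id}=0$ and $V_{(12)}\cong\R$, so \eqref{eq:main1} takes the form
\eqref{eq:two} in finite dimensions. We conclude by the second assertion of
Lemma \ref{lem:exist} and Theorem \ref{th:unique}.
\end{proof}

\section{Markov morphisms and monotone metrics}\label{s:markov}

In this section we prove part (2) of the Main Theorem. The main steps are a
two-sided estimate (Lemma \ref{lem:sandwich}) and its spectral localization
(Lemma \ref{lem:local}). From Section \ref{s:suff} we use only Proposition
\ref{prop:finite}. We then treat unbounded directions and non-faithful states.

We recall some facts from \cite[Chapter V]{Bh}. The operator monotone functions
$f:(0,\infty)\to[0,\infty)$ are the functions
\begin{equation}\label{eq:loewner}
f(t)=f_0+f_\infty t+\int_{(0,\infty)}\frac{t}{t+s}\,d\mu(s)
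\end{equation}
with $f_0,f_\infty\ge0$ and a positive measure $\mu$ that integrates
$(1+s)^{-1}$. Here $f_0=f(0+)$ and $f_\infty=\lim_{t\to\infty}f(t)/t$. Such an
$f$ is increasing and concave, and $f(t)/t$ is decreasing, so
$f(t)\le f(1)(1+t)$. If $f\neq0$, then $f>0$ and $t/f(t)$ is operator monotone
as well. We write
\[
C^f_\ph(a)=\|f(\Delta_\ph)^{1/2}a\xi_\ph\|^2
=f(1)|\ph(a)|^2+C^f_\ph(a-\ph(a)).
\]

The next lemma is known \cite{P85}. We include the variational proof, which
follows Kosaki \cite{Kos}.

\begin{lemma}\label{lem:Cf}
$C^f$ is a monotone form on the class of all von Neumann algebras. Hence so is
\eqref{eq:main2}.
\end{lemma}

\begin{proof}
Since $M\xi$ is a core for $\Delta^{1/2}$, the spectral theorem and
\eqref{eq:mod} give
\[
\la a\xi,\Delta(\Delta+s)^{-1}a\xi\ra
=\inf_{b\in M}\big\{\ph((a-b)^*(a-b))+s^{-1}\ph(bb^*)\big\}.
\]
By the Schwarz inequality $\Theta(x)^*\Theta(x)\le\Theta(x^*x)$, this
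expression satisfies \eqref{eq:mon}, and so do $\ph(a^*a)$ and $\ph(aa^*)$. Now
use \eqref{eq:loewner}.
\end{proof}

\begin{lemma}\label{lem:orth}
Every monotone form $C$ has the following properties.
\begin{enumerate}
\item Congruent embeddings are isometric.
\item The range and the kernel of an idempotent Markov morphism of $(M,\ph)$
are $C_\ph$-orthogonal. In particular,
$C_\ph(a)=C_\ph(1)|\ph(a)|^2+C_\ph(a-\ph(a))$.
\item If $p_1,\dots,p_r$ are projections in the centralizer with sum $1$, then
the spaces $p_iMp_j$ for $i\ne j$ and the space $\sum_ip_iMp_i$ are mutually
$C_\ph$-orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply \eqref{eq:mon} to the embedding and to its left inverse. For
(2), let $a$ be in the range and $b$ in the kernel. Then
$C_\ph(a)\le C_\ph(a+zb)$ for all $z\in\C$, so $C_\ph(a,b)=0$. For (3), the
torus of unitaries $\sum z_ip_i$ acts isometrically by conjugation, and it acts
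on the listed spaces by distinct characters.
\end{proof}

From now until the end of the proof of part (2), $M$ is properly infinite or of
type $\mathrm{II}_1$, and $C$ is a monotone form on $M$. The following lemma is
a version of Petz's theorem \cite{P96} without the continuity hypothesis.

\begin{lemma}\label{lem:petz}
$C$ extends uniquely to a monotone form on the class consisting of $M$ and all
finite dimensional algebras. On the latter,
$C_\om(a)=c|\om(a)|^2+C^f_\om(a)$ for a unique $c\in\R$ and a unique operator
monotone $f\ge0$.
\end{lemma}

\begin{proof}
For every $d$ we can write $M\cong\Mat_d\otimes M_0$. Hence every finite
dimensional $(A,\om)$ has a congruent embedding $j$ into $M$ with a suitable
product state $\ph$. Let $r$ be the Markov morphism with $rj={\rm id}$, and put
$C_\om(a)=C_\ph(ja)$. This is forced by Lemma \ref{lem:orth}(1). For $M$ itself
take $j=r={\rm id}$. If $\Theta$ is a Markov morphism between two members of
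the enlarged class, with associated maps $j',r'$ and $j,r$, then $j\Theta r'$
is a Markov morphism from $M$ to $M$ that sends $j'a$ to $j\Theta a$. Thus the
extension is monotone.

The number $\alpha=C_\om(1)$ does not depend on $(A,\om)$, since $\C$ is always
congruently embedded. Suppose that $\om'\ge(1-\delta)\om$, and let $\chi$ be
the state $(\om'-(1-\delta)\om)/\delta$. Then
$a\mapsto(1-\delta)a+\delta\chi(a)1$ is a Markov morphism $(A,\om')\to(A,\om)$,
whence
\begin{equation}\label{eq:cont}
(1-\delta)\,C_\om(a)^{1/2}\le C_{\om'}(a)^{1/2}+\delta\alpha^{1/2}\|a\|.
\end{equation}
Together with the same inequality for $\om$ and $\om'$ exchanged, this shows
that $\om\mapsto C_\om$ is continuous on $\Ss(A)$. So Proposition
\ref{prop:finite} applies to the bilinear forms $C_\om(a^*,b)$. It gives
$C_\om(a)=c|\om(a)|^2+\la a\xi,f(\Delta)a\xi\ra$ with unique $c$ and continuous
$f$. Evaluating at $e_{12}\in\Mat_2$ and at $1$, we see that $f\ge0$ and that
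$c$ is real.

For a positive definite matrix $\rho$ with eigenvalues $\lambda_i$, put
$Q_\rho(a)=\sum_{i,j}\lambda_jf(\lambda_i/\lambda_j)|a_{ij}|^2$, computed in an
eigenbasis. This is homogeneous of degree one in $\rho$. Monotonicity under
$\Mat_d\to\Mat_d\oplus\Mat_d$, $a\mapsto(a,a)$, gives
$Q_{\rho_1}+Q_{\rho_2}\le Q_{\rho_1+\rho_2}$. As $Q\ge0$, it follows that
$Q_\rho\le Q_{\rho'}$ whenever $\rho'-\rho$ is positive definite. Given
positive definite $d\times d$ matrices $X\le Y$, take $\rho=X\oplus1$ and
$\rho'=(1+\delta)(Y\oplus1)$. Let $a$ have last column $(v,0)$ and all other
columns zero. We obtain $\la v,f(X)v\ra\le(1+\delta)\la v,f(Y)v\ra$ for all
$\delta>0$. Hence $f$ is operator monotone.
\end{proof}

Subtracting $c|\ph(a)|^2$ from $C$ preserves \eqref{eq:mon}. It also preserves
positivity, by Lemma \ref{lem:orth}(2) and $C_\ph(1)-c=f(1)\ge0$. We therefore
assume that $C=C^f$ on finite dimensional algebras, and we have to show that
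$C=C^f$ on $M$.

Fix $\ph\in\Ss(M)$. Let $\Dd$ be the domain of $\Delta^{1/2}$, regarded as a
Hilbert space with the graph norm. For $0\ne\eta\in\Dd$ we define the positive
numbers
\[
x=\|\Delta^{1/2}\eta\|^2,\qquad y=\|\eta\|^2,\qquad
\kappa=\la\eta,\Delta^{1/2}\eta\ra .
\]
They depend continuously on $\eta\in\Dd$.

\begin{lemma}\label{lem:sandwich}
Let $0\ne a\in M$ be normal or satisfy $a^2=0$, and let $\eta=a\xi$. Then
\begin{equation}\label{eq:sandwich}
\frac{\kappa^2}{xy}\;y\,f(x/y)\ \le\ C_\ph(a)\ \le\ y\,f(x/y).
\end{equation}
\end{lemma}

\begin{proof}
If $\frac13\le b\le\frac23$, then $(z_1,z_2)\mapsto z_1b+z_2(1-b)$ is a Markov
morphism from $\C^2$ to $M$, so $C_\ph(b)\le f(1)\ph(b)\le f(1)$. Hence $C_\ph$
is continuous in the operator norm.

Next, $a$ is a norm limit of elements that lie in finite dimensional unital
$*$-subalgebras. For normal $a$ this is the spectral theorem. If $a^2=0$ and
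$a=v|a|$ is the polar decomposition, then $v^*v$ is orthogonal to $vv^*$.
Approximate $|a|$ by finite sums $\sum t_ip_i$ with orthogonal projections
$p_i\le v^*v$. The partial isometries $vp_i$ generate mutually orthogonal
copies of $\Mat_2$, and $\sum t_ivp_i$ approximates $a$.

We may thus assume that $a$ lies in a finite dimensional unital $*$-subalgebra
$A$. Let $\om=\ph|_A$ and let $\iota:(A,\om)\to(M,\ph)$ be the inclusion, which
need not be congruent. Let $\nu$ be the spectral measure of $\Delta_\om$ at
$a\xi_\om$. By \eqref{eq:mod}, applied both in $A$ and in $M$, the measure
$\nu$ has total mass $y$ and first moment $x$. Jensen's inequality gives
\[
C_\ph(a)\le C_\om(a)=\int f\,d\nu\le y\,f(x/y).
\]
For the lower bound we may assume $f>0$. By \eqref{eq:dual},
$\kappa=\la a\xi_\om,\Delta_\om^{1/2}\iota^\sharp(a)\xi_\om\ra$. We apply the
Cauchy-Schwarz inequality, then Jensen's inequality for the concave function
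$t/f(t)$, and \eqref{eq:mon} for $\iota^\sharp$:
\[
\kappa^2\le\Big(\int\frac{t}{f(t)}\,d\nu(t)\Big)\,C_\om(\iota^\sharp a)
\le\frac{x}{f(x/y)}\,C_\ph(a).\qedhere
\]
\end{proof}

For self-adjoint $a$ the lemma gives $C_\ph(a)\le f(1)\ph(a^2)$. Splitting a
general $a$ into its real and imaginary parts, we get
\begin{equation}\label{eq:bound}
C_\ph(a)\le f(1)\,\ph(a^*a+aa^*)=f(1)\,\|a\xi\|_\Dd^2 .
\end{equation}
Hence $C_\ph$, like $C^f_\ph$, extends to a bounded form on $\Dd$.

\begin{lemma}\label{lem:local}
If $p$ and $q$ are orthogonal projections in the centralizer of $\ph$, then
$C_\ph=C^f_\ph$ on $pMq$.
\end{lemma}

\begin{proof}
The automorphisms $\sigma_t$ preserve $\ph$. Therefore the bounded operator on
$\Dd$ that represents $C_\ph$ commutes with the unitary group $\Delta^{it}$ of
$\Dd$, and so with the spectral projections of $\Delta$. Consequently, spectral
subspaces belonging to disjoint intervals are orthogonal for $C_\ph$. The same
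is clearly true for $C^f_\ph$.

Let $\Dd_0$ be the closure of $pMq\,\xi$ in $\Dd$. It is invariant under all
$\Delta^{it}$, and hence under the spectral projections. Every element of $pMq$
has square zero, so by continuity \eqref{eq:sandwich} holds for all
$0\ne\eta\in\Dd_0$.

Let $\eps>0$, and suppose that such an $\eta$ has spectral support in
$[s,(1+\eps)s]$. Then $x/y$ lies in this interval and $\kappa^2\ge sy^2$, so
$\kappa^2/(xy)\ge(1+\eps)^{-1}$. On the interval we have
$f(s)\le f\le(1+\eps)f(s)$. Thus \eqref{eq:sandwich} yields
\[
(1+\eps)^{-2}\,C^f_\ph(\eta)\le C_\ph(\eta)\le(1+\eps)\,C^f_\ph(\eta).
\]
An arbitrary $\eta\in\Dd_0$ is the sum in $\Dd$ of its components for the
intervals $[(1+\eps)^j,(1+\eps)^{j+1})$, $j\in\mathbb Z$. By orthogonality it
satisfies the same inequalities. Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
Existence is Lemma \ref{lem:Cf}, and the uniqueness of $(\alpha,f)$ follows
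from Lemma \ref{lem:petz}. It remains to show that $D=C-C^f$ vanishes. Lemma
\ref{lem:orth} applies to both $C$ and $C^f$.

1. Let $M$ be properly infinite. Then $\Mat_2\otimes M\cong M$, so all of the
above applies to this algebra with the state $\tr\otimes\ph$. Since
$D_\ph(1)=0$, it suffices to consider $a\in M$ with $\ph(a)=0$. The idempotent
Markov morphism $(x_{ij})\mapsto\diag(x_{11},\ph(x_{22})1)$ fixes
$e_{11}\otimes a$ and annihilates $e_{22}\otimes a$. These elements are
therefore orthogonal, and
\[
D_\ph(a)=D_{\tr\otimes\ph}(1\otimes a)=D_{\tr\otimes\ph}(b),
\qquad b=(e_{11}-e_{22})\otimes a .
\]
Let $p$ and $q$ be the two spectral projections of $(e_{12}+e_{21})\otimes1$.
They lie in the centralizer, and $b=pbq+qbp$. By Lemmas \ref{lem:orth}(3) and
\ref{lem:local}, $D_{\tr\otimes\ph}(b)=0$.

2. Let $M$ be of type $\mathrm{II}_1$. Write $\ph=\tau(\rho\,\cdot)$ with a
faithful normal tracial state $\tau$ and $\rho\in L^1(M,\tau)$. Choose a
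maximal abelian subalgebra $\Aa$ that contains the spectral projections of
$\rho$. It lies in the centralizer. For a finite partition $\mathcal P$ of $1$
into projections of $\Aa$, put $E_{\mathcal P}(a)=\sum_{p\in\mathcal P}pap$. By
Lemmas \ref{lem:orth}(3) and \ref{lem:local},
$D_\ph(a)=D_\ph(E_{\mathcal P}a)$.

The conditional expectations $E_{\mathcal P}$ induce a decreasing net of
orthogonal projections on the GNS space. Hence $E_{\mathcal P}(a)\xi$ and
$E_{\mathcal P}(a)^*\xi$ converge in norm. Their limits are $b\xi$ and
$b^*\xi$, where $b$ is any $\sigma$-weak cluster point of $E_{\mathcal P}(a)$.
This $b$ commutes with $\Aa$, so $b\in\Aa$. By \eqref{eq:bound},
$D_\ph(a)=D_\ph(b)$. Now $b$ is normal and $\Delta b\xi=b\xi$. If $b\ne0$, we
thus have $x=y=\kappa$ in \eqref{eq:sandwich}, and
$C_\ph(b)=f(1)y=C^f_\ph(b)$.

3. Finally, let $C$ be a monotone form on the class of all von Neumann
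algebras. Every $(N,\psi)$ embeds congruently into the properly infinite
algebra $N\,\overline\otimes\,B(\ell^2)$ with a product state, so
\eqref{eq:main2} holds on $N$. The pair $(\alpha,f)$ can be read off from
$\Mat_2$, and so does not depend on $N$.
\end{proof}

Tangent vectors of concrete models, such as unitary orbits in $B(H)$, often
have no bounded score. To include them, let $M_*^0$ be the real Banach space of
hermitian normal functionals with $X(1)=0$. By a \emph{closed metric} we mean a
family of norm lower semicontinuous functions $g_\ph:M_*^0\to[0,\infty]$,
$\ph\in\Ss(M)$, each of which is a positive definite quadratic form on a linear
subspace and is infinite elsewhere.

\begin{corollary}\label{cor:closed}
Let $M$ be properly infinite or of type $\mathrm{II}_1$. A closed metric
satisfies $g_\psi(X\circ\Theta)\le g_\ph(X)$ for all Markov morphisms
$\Theta:(M,\psi)\to(M,\ph)$ if and only if
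\[
g_\ph(X)=\sup_{a\in M_{sa}}\big\{2X(a)-C^f_\ph(a-\ph(a))\big\}
\]
for an operator monotone $f\ge0$ with $f(t)=tf(1/t)$.
\end{corollary}

\begin{proof}
The ``if'' part follows from Lemma \ref{lem:Cf}. Conversely, put
$C_\ph(a)=\sup_X\{2X(a)-g_\ph(X)\}$ for $a\in M_{sa}$. This is the squared dual
norm of $X\mapsto X(a)$, and it satisfies \eqref{eq:mon}. We check that it is
finite. Let $0\le a\le1$, choose $\chi_1\ne\chi_2$ in $\Ss(M)$, and put
$\Theta(b)=\chi_1(b)a+\chi_2(b)(1-a)$. Then $\psi=\ph\circ\Theta$ is faithful
and $X\circ\Theta=X(a)(\chi_1-\chi_2)$. Hence
$X(a)^2\le g_\ph(X)/g_\psi(\chi_1-\chi_2)$ whenever $g_\ph(X)<\infty$, as
required.

Thus $C$ extends to a monotone form with $C_\ph(1)=0$ and
$C_\ph(a^*)=C_\ph(a)$. It is given by \eqref{eq:main2} with $\alpha=0$.
Comparing $e_{12}$ with $e_{21}$ in $\Mat_2$ gives $f(t)=tf(1/t)$. The
Fenchel-Moreau theorem recovers $g_\ph$ from $C_\ph$.
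\end{proof}

The problem in \cite{CDG2} allows states that are not faithful. Here two more
parameters appear.

\begin{corollary}\label{cor:all}
Let a positive semidefinite sesquilinear form $C_\ph$ on $M$ be given for every
normal state $\ph$ of every von Neumann algebra $M$. Then
$C_\ph(\Theta a)\le C_{\ph\circ\Theta}(a)$ holds for all channels if and only
if
\begin{equation}\label{eq:all}
C_\ph(a)=\alpha|\ph(a)|^2+\beta\,\ph(a_0^*a_0)+\beta'\ph(a_0a_0^*)
+C^f_{\ph|pMp}(pa_0p),
\end{equation}
where $a_0=a-\ph(a)$, $p$ is the support of $\ph$, $\alpha,\beta,\beta'\ge0$,
and $f\ge0$ is operator monotone. These parameters are unique.
\end{corollary}

\begin{proof}
The first three terms are monotone by the Schwarz inequality. Let $\Theta:N\to
M$ be a channel and let $e$ be the support of $\ph\circ\Theta$. Then
$p\Theta(1-e)p=0$, so $p\Theta(a)p=p\Theta(eae)p$, and $p\Theta(\cdot)p$ is a
Markov morphism from $eNe$ to $pMp$. Thus the last term is monotone by Lemma
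\ref{lem:Cf}.

Conversely, let $C$ be monotone. At faithful states it is given by
\eqref{eq:main2} with some pair $(\alpha,F)$. Let $\om_1$ be the pure state
$x\mapsto x_{11}$ of $\Mat_2$, and put $\beta=C_{\om_1}(e_{21})$ and
$\beta'=C_{\om_1}(e_{12})$. Inequality \eqref{eq:cont} does not require $\om$
to be faithful. Taking $\om'=(1-\delta)\om+\delta\chi$ with $\chi$ faithful and
letting $\delta\to0$, we find that $\beta\le F_0$ and $\beta'\le F_\infty$, and
that $C$ vanishes on $(0,1)\in\C^2$ at the state $(1,0)$. By
\eqref{eq:loewner}, $f(t)=F(t)-\beta-\beta't$ is non-negative and operator
monotone. These choices are forced by \eqref{eq:all}, and with them
\eqref{eq:all} holds at faithful states.

Fix $\ph$ and put $q=1-p$. The channels from $\C^2$ used in Lemma
\ref{lem:sandwich} show that $C_\ph$ is norm continuous and, taking
$0\le b\le q$, that it vanishes on $qMq$. Conjugation with $p+zq$, $|z|=1$,
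shows that $pMp+qMq$, $qMp$ and $pMq$ are orthogonal for both sides of
\eqref{eq:all}. The channels $x\mapsto pxp$ and $y\mapsto y+\ph(y)q$ identify
$C_\ph$ on $pMp$ with $C_{\ph|pMp}$. So \eqref{eq:all} holds on $pMp+qMq$. It
remains to prove
\[
C_\ph(b)=\beta\,\ph(b^*b)\qquad(0\ne b\in qMp),
\]
since the statement for $pMq$ then follows by considering
$a\mapsto C_\ph(a^*)$.

Let $W$ be the isometry from $\C^2$ to the GNS space that sends the standard
basis to $\xi$ and $b\xi/\|b\xi\|$. The channel $x\mapsto W^*xW$ pulls $\om_1$
back to $\ph$ and sends $b$ to $\|b\xi\|e_{21}$. This gives
$C_\ph(b)\ge\beta\ph(b^*b)$.

For $0<w\le1$, let $G(w)$ be the value of $C$ on $(e_{21},0)\in\Mat_2\oplus\C$
at the state $w\om_1\oplus(1-w)$. Then $G(1)=\beta$. Give
$\Mat_2\oplus\Mat_2\oplus\C$ the state $w\om_1\oplus w'\om_1\oplus(1-w-w')$.
The three embeddings that send $(x,z)$ to $(x,x,z)$, $(x,z1,z)$ and $(z1,x,z)$
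have state preserving channels as left inverses, so they are isometric. The two
copies of $e_{21}$ are orthogonal, by conjugation with diagonal unitaries.
Hence $G(w+w')=G(w)+G(w')$, and $G\ge0$ implies $G(w)=\beta w$.

As in Lemma \ref{lem:sandwich}, we may assume that $b=\sum t_iv_i$, where the
partial isometries $v_i$ have orthogonal initial projections under $p$ and
orthogonal final projections under $q$. The unitaries $1+(z-1)v_iv_i^*$
preserve $\ph$, which shows that the $v_i$ are $C_\ph$-orthogonal. Each $v_i$
is the image of $(e_{21},0)$ under a unital $*$-homomorphism from
$\Mat_2\oplus\C$. Therefore
\[
C_\ph(b)\le\sum t_i^2\,G(\ph(v_i^*v_i))=\beta\ph(b^*b).\qedhere
\]
\end{proof}

\begin{remark}
A field of covariances in the sense of \cite{CDG2} consists of inner products
on the GNS spaces for which channels act as contractions. Its restrictions to
the dense subspaces $M\xi$ satisfy the hypothesis of Corollary \ref{cor:all},
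and so are given by \eqref{eq:all}. For finite dimensional algebras and
continuous fields, the classification is due to \cite{CDG3}.
\end{remark}

\section{The Bogoliubov-Kubo-Mori structure}\label{s:bkm}

In this section we prove part (3) of the Main Theorem. By part (1), invariance
alone leaves an infinite dimensional family of quantum Amari-Chentsov
structures. We show that flatness restores uniqueness.

The special role of $g^{BKM}$ was observed by Nagaoka, see \cite[Chapter
7]{AN}. Grasselli and Streater \cite{GS} proved that, up to a constant, it is
the only monotone metric on matrices for which $\nabla^e$ and $\nabla^m$ are
dual, and step 4 below follows their idea. Jen\v cov\'a \cite{Je} studied
flatness for the connections derived from quasi-entropies. Here the connections
are not prescribed, and monotonicity is not assumed.

We use two standard facts \cite{Am}, \cite{AN}. The connections $\nabla^\pm$
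are torsion free and dual with respect to $g$, and $\nabla^\pm g=\pm T$. On a
simplex of dimension at least two, the $\alpha$-connection has constant
curvature $(1-\alpha^2)/4$.

\begin{proof}[Proof of part (3) of the Main Theorem]
1. The definitions of $g^{BKM}$ and $T^{BKM}$ apply to every finite dimensional
algebra. In terms of scores, $g^{BKM}$ is given by \eqref{eq:two} with $c=-1$
and $f(t)=t\log t/(t-1)$, so it is invariant. A congruent embedding with
expectation $E$ induces the map $\psi\mapsto\psi\circ\iota^{-1}\circ E$ of
state spaces, which is therefore isometric. It is also affine, so it preserves
$\nabla^mg^{BKM}$. By Proposition \ref{prop:finite} and part (1), both tensors
extend uniquely to smooth invariant fields. Symmetry, reality and vanishing on
$1$ are identities between invariant fields, so they persist by Theorem
\ref{th:unique}. The connections of $(c\,g^{BKM},\pm c\,T^{BKM})$ are
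$\nabla^e$ and $\nabla^m$, which are flat.

2. Let $(g,T)$ be a dually flat invariant statistical structure, and let
$\Sigma_d\subset\Ss(\Mat_d)$ be the simplex of diagonal states. By
\eqref{eq:main1}, the restrictions of $g$ and $T$ to $\Sigma_d$ are $c$ times
the Fisher metric and $c'$ times the Amari-Chentsov tensor, where $c>0$ and
$c'$ do not depend on $d$. The simplex is the fixed point set of the diagonal
unitaries, which preserve $\nabla^\pm$. It is therefore autoparallel, and the
induced connections are flat. They are the $\alpha$-connections with
$\alpha=\pm c'/c$. Taking $d=3$, we get $c'=\pm c$. After changing the sign of
$T$ if necessary, $\nabla^+$ induces the exponential connection and $\nabla^-$
the mixture connection on every $\Sigma_d$.

3. The manifold $\Ss(\Mat_d)$ is simply connected, and $\nabla^\pm$ is flat and
torsion free. Hence there is a unique $\nabla^\pm$-affine map $D^\pm$ to the
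traceless hermitian matrices that vanishes at the tracial state and has the
identity as its differential there. It is a local diffeomorphism and determines
$\nabla^\pm$. By uniqueness it commutes with unitary conjugation. Its
restriction to $\Sigma_d$ is affine for the induced connection, and so is
determined by its value and differential at the tracial state. By step 2,
\[
D^-(\rho)=\rho-\tfrac1d,\qquad
D^+(\rho)=\tfrac1d\big(\log\rho-\tr(\log\rho)\big)
\]
for diagonal $\rho$. By equivariance these formulas hold for all $\rho$. Thus
$\nabla^-=\nabla^m$ and $\nabla^+=\nabla^e$.

4. If $X$ is a $\nabla^m$-parallel and $Y$ a $\nabla^e$-parallel vector field,
then $g(X,Y)$ and $g^{BKM}(X,Y)$ are constant by duality. At the tracial state
$\Delta=1$, so \eqref{eq:two} gives $g=c\,g^{BKM}$ there. It follows that
$g=c\,g^{BKM}$ on $\Ss(\Mat_d)$, and that $T=-\nabla^mg=c\,T^{BKM}$. By (T1)
and Theorem \ref{th:unique}, both identities hold on every von Neumann algebra.
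\end{proof}

\end{document}
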